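\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[]{Optimal accuracy of the nonuniform fast Fourier transform via rational functions with prescribed poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\sigma>1$ let $L_w(\sigma)$ be the least worst-case error of the nonuniform fast Fourier transform with oversampling factor $\sigma$, taken over all windows of width $w$ and all scaling factors. We prove that
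\begin{equation}\label{main}
\frac1{\sqrt{1+e^{2\gamma w}}}\le L_w(\sigma)\le 600\,\sigma^2e^{-\gamma(w-2)},\qquad w\in\bbN,
\end{equation}
where $\gamma=\gamma(\sigma)$ is given in terms of Legendre functions by
\begin{equation}\label{gamma}
\frac1\gamma=\frac2\pi\int_{-1/2}^{1/2}
\frac{P_{\lambda-1/2}(\cos\frac\pi\sigma)}{P_{\lambda-1/2}(-\cos\frac\pi\sigma)}\,\cos\pi\lambda\,d\lambda .
\end{equation}
In particular $\gamma(2)=\pi^2/4$. The Kaiser--Bessel rate $\pi\sqrt{1-1/\sigma}$, which has been suggested to be the best possible one, is not optimal for any $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

The nonuniform fast Fourier transform, known as gridding in radio astronomy and medical imaging, evaluates a sum
$$
f(t)=\sum_{|k|\le N/2}c_ke^{ix_kt},\qquad x_k=\frac{2\pi k}{\sigma N},
$$
at arbitrary real points $t$. One multiplies $c_k$ by scaling factors $s(x_k)$, computes the new sum at the integers $j$ by an FFT of length $\sigma N$, and combines the $w$ values nearest to $t$ with weights $\psi(t-j)$. In dimension $d$ the last step costs $w^d$ operations per point. The question of the best accuracy for a given $w$ is more than forty years old, see \cite{Sch,JMNM,FS}.

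Put $a=\pi/\sigma$ and $I=[-a,a]$. By a \emph{window of width $w$} we mean any bounded measurable complex function $\psi$ vanishing outside $[-w/2,w/2)$. For a window $\psi$ and a function $s:I\to\bbC$ let
$$
E(x,t)=e^{ixt}-s(x)\sum_{j\in\bbZ}\psi(t-j)e^{ijx}.
$$
The error of the algorithm at $t$ is $\sum c_kE(x_k,t)$. This leads to

\begin{problem}\label{p1}
Find the order of decay, as $w\to\infty$, of
$$
L_w(\sigma)=\inf_{\psi,\,s}\ \sup_{x\in I,\ t\in\bbR}|E(x,t)|,
$$
and find windows that realize it.
\end{problem}

Upper bounds of the form $e^{-(\beta+o(1))w}$ have been obtained for particular windows. The Gaussian \cite{DR,St} gives $\beta=\pi\frac{\sigma-1}{2\sigma-1}$, and B-splines \cite{Bey,St} give $\beta=\log(2\sigma-1)$. Fourmont \cite{Fou} proved that the Kaiser--Bessel window gives
\begin{equation}\label{KB}
\beta=\pi\sqrt{1-1/\sigma}.
\end{equation}
Barnett \cite{Bar} obtained rates arbitrarily close to \eqref{KB} for the ``exponential of semicircle'' window, and Potts and Tasche \cite{PT} obtained \eqref{KB} for several related ones. Apart from very large $\sigma$, where B-splines win, \eqref{KB} is the best proved rate that we know of. It is also the rate associated with the prolate spheroidal window, and its optimality is suggested in \cite{Bar}. We know of no matching lower bound valid for all windows.

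Averaged errors have been studied as well. Fessler and Sutton \cite{FS} use the $\ell^2$ norm in $x$. They find the best weights for a given $s$ and leave the choice of $s$ to numerical search. Ye, Gull, Tan and Nikolic \cite{YGTN} minimize the mean square error numerically and obtain windows that outperform the spheroidal one. So we also consider

\begin{problem}\label{p2}
Solve Problem \ref{p1} with the supremum replaced by an $L^p$ mean in $x$ and an $L^q$ mean in $t$, $1\le p,q\le\infty$.
\end{problem}

We solve both problems: the least error is $e^{-\gamma w}$ up to factors depending only on $\sigma$. For the standard value $\sigma=2$ the rate improves from $\pi/\sqrt2=2.221\ldots$ to $\pi^2/4=2.467\ldots$. For small oversampling the gain is much larger. The width needed per unit of $\log(1/\varepsilon)$ at accuracy $\varepsilon$ behaves like $\frac2{\pi^2}\log\frac1{\sigma-1}$, while \eqref{KB} requires $\frac1\pi(\sigma-1)^{-1/2}$.

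The classical windows make the Fourier transform $F$ of $\psi$ small for all $|x|\ge2\pi-a$. However, only the ratios $F(x+2\pi m)/F(x)$, $x\in I$, enter the error. A periodic factor of $F$ therefore costs nothing, and it can be used to cancel the poles of a rational function. This brings us to the setting of Peherstorfer and Yuditskii \cite{PY}, see also \cite{EY,NPVY}. They write an extremal rational function with prescribed poles as the cosine of a conformal map, and read off the error from a capacity-like characteristic of a limit map. We use their idea in three steps.
\begin{itemize}
\item[1.] For poles prescribed in $I$ we represent the Chebyshev rational function of the set $\bigcup_{m\ne0}(I+2\pi m)$ as the cosine of a conformal map onto a slit half-strip. This gives a lower bound for its modulus on $I$.
\item[2.] The role of the limit map is played by a map $\Theta$ onto a slit rectangle of height $\gamma$. It tells us where to put the poles. It also yields a comparison function, which shows that no other window does better.
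\item[3.] The periodicity of the bands allows us to write $\Theta$, and hence $\gamma$, explicitly.
\end{itemize}

Several ingredients come from elsewhere. The relation between extremal rational functions and condenser capacity goes back to Zolotarev and Gonchar \cite{Gon}. The summation over gaps in Theorem \ref{t3} follows the proof of the Totik--Widom bound by Christiansen, Simon and Zinchenko \cite{CSZ}; see \cite{ELY} for Chebyshev rational functions. The electrostatics of a periodic array of strips was expressed through Legendre functions in the theory of surface wave transducers \cite{BIS,DH}. Our windows are combinations of an exponential B-spline and its derivatives, a class known from \cite{Ron,BTU}.

All statements concern exact arithmetic. We have not optimized the constant in \eqref{main}, and we do not claim that $e^{\gamma w}L_w(\sigma)$ has a limit.

\section{A special conformal map}

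We use the notation
$$
I_m=I+2\pi m,\quad G_m=(2\pi m+a,\,2\pi(m+1)-a),\quad K=\bigcup_{m\ne0}I_m,\quad\Omega=\bbC\setminus K,
$$
and $b=2\pi-a$. The gaps $G_m$ with $m\ne0,-1$ are called \emph{outer}. Let $g(z,\xi)$ be the Green function of $\Omega$, extended by zero to $K$. As a function of $z$ it is continuous and bounded outside any neighborhood of $\xi$.

The maximum principle is used in Lindel\"of's form: for subharmonic functions bounded above, the boundary point $\infty$ may be ignored. For this and for the Riesz decomposition see \cite{Ran}.

By the Mehler--Dirichlet formula,
\begin{equation}\label{MD}
p(\lambda,\alpha):=P_{\lambda-1/2}(\cos\alpha)=\frac1\pi\int_{-\alpha}^{\alpha}\frac{e^{i\lambda x}\,dx}{\sqrt{2(\cos x-\cos\alpha)}},\qquad0<\alpha<\pi .
\end{equation}
For $|\lambda|\le1/2$ this is a smooth, even and positive function of $\lambda$. Define $\gamma>0$ by \eqref{gamma} and put
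$$
A(z)=\frac{2\gamma}\pi\int_{-1/2}^{1/2}\frac{\cos\pi\lambda}{p(\lambda,\pi-a)}\,e^{i\lambda z}\,d\lambda .
$$
This entire function is real on $\bbR$ and positive on $I$. In the closed upper half-plane let
$$
r(z)=e^{-iz/2}\sqrt{1-e^{i(z+a)}}\sqrt{1-e^{i(z-a)}},
$$
with principal roots. Then $r^2=2(\cos z-\cos a)$, and
\begin{equation}\label{signs}
r=(-1)^m|r|\ \text{ on }I_m,\qquad r=-i(-1)^m|r|\ \text{ on }G_m .
\end{equation}
Finally, for $\Im z\ge0$ define
$$
\Theta(z)=\int_{-a}^z\frac{A(\zeta)}{r(\zeta)}\,d\zeta,\qquad H(z)=H(\bar z)=\gamma-\Im\Theta(z).
$$

\begin{lemma}\label{l2}
The function $\Theta$ is continuous in the closed upper half-plane, including $\infty$, and increases from $0$ to $\pi$ on $I$. The function $H$ is harmonic off $I\cup K$, and there $0<H<\gamma$. Moreover,
\begin{equation}\label{H}
H=\gamma\ \text{ on }I,\qquad H=0\ \text{ on }K,\qquad H\le\gamma/2\ \text{ for }\Re z=\pm\pi .
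\end{equation}
\end{lemma}

\begin{proof}
Since $\cos\pi\lambda$ vanishes at $\pm1/2$, two integrations by parts give $|A(z)|\le Ce^{|\Im z|/2}(1+|z|^2)^{-1}$. Hence
$$
|\Theta'(z)|\le C\bigl(1+(\Im z)^{-1/2}\bigr)(1+|z|^2)^{-1},
$$
and continuity follows. By \eqref{signs}, $\Theta'$ is real on the bands, positive on $I$, and purely imaginary on the gaps. From \eqref{MD} and \eqref{gamma},
$$
\int_I\Theta'\,dx=2\gamma\int_{-1/2}^{1/2}\frac{p(\lambda,a)}{p(\lambda,\pi-a)}\cos\pi\lambda\,d\lambda=\pi .
$$
On $G_m$ we substitute $x=(2m+1)\pi+y$, so that $|r|^2=2(\cos y-\cos(\pi-a))$. Then \eqref{MD} gives
$$
\int_{G_m}\Theta'\,dx=2i\gamma(-1)^m\int_{-1/2}^{1/2}e^{i(2m+1)\pi\lambda}\cos\pi\lambda\,d\lambda .
$$
This equals $i\gamma$ for $m=0$, $-i\gamma$ for $m=-1$, and $0$ for the outer gaps. The first two relations in \eqref{H} follow.

On the gaps $\partial_y\Im\Theta=\Re\Theta'=0$, so $H$ is harmonic across them. The maximum principle gives $0<H<\gamma$ off $I\cup K$. It also gives $H(z)+H(\pm2\pi-\bar z)\le\gamma$ everywhere, since this holds on $I\cup K$. For $\Re z=\pm\pi$ we get the last relation in \eqref{H}.
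\end{proof}

On $K$ we have $\Theta'=\partial_y\Im\Theta\le0$. Thus $\Theta(x)$, $x\in\bbR$, runs once around the rectangle $(0,\pi)\times(0,\gamma)$, making one vertical excursion from the upper side for each outer gap. By the argument principle, $\Theta$ maps the upper half-plane conformally onto this rectangle with vertical slits.

Consider the probability measure $d\mu=\frac1\pi\Theta'(x)\,dx$ on $I$ and its periodic potential
\begin{equation}\label{U}
U(z)=\int_I\log\Bigl|2\sin\frac{z-\xi}2\Bigr|\,d\mu(\xi).
\end{equation}

\begin{lemma}\label{lU}
The function $U$ is continuous and $2\pi$-periodic, $U(z)-\frac12|\Im z|$ is bounded, and $U+H$ is harmonic in $\Omega$.
\end{lemma}

\begin{proof}
The density of $\mu$ is $O((a^2-x^2)^{-1/2})$, which gives continuity. Periodicity and the growth are clear from \eqref{U}. The derivative $\partial_yH$ jumps by $-2\Theta'$ across $I$. Hence $\Delta H=-2\pi\mu=-\Delta U$ in $\Omega$; the points $\pm a$ are removable by continuity.
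\end{proof}

\section{Extremal problem with prescribed poles}

We begin with an estimate for the Green function.

\begin{lemma}\label{lPW}
For $x\in I$,
$$
\sum_{m\ne0,-1}\ \max_{t\in\overline{G_m}}g(t,x)\le4\log\frac8a .
$$
\end{lemma}

\begin{proof}
Let $M(z)=4\log|\zeta+\sqrt{\zeta^2-1}|\ge0$, where $\zeta=\cos(z/4)/\sin(a/4)$. This function is harmonic off the bands $I_m$ with odd $m$, and so in $\Omega$. The difference $M-|\Im z|$ is bounded, and it is nonnegative on $\bbR$ and therefore everywhere. In $\Omega$ it is superharmonic, with Riesz measure $dt/\pi$ on $\bbR\setminus K$. By the Riesz decomposition,
\begin{equation}\label{intg}
\int_\bbR g(t,x)\,dt\le\pi M(x)\le4\pi\log\cot\frac a8\le4\pi\log\frac8a .
\end{equation}
In each half-plane $g(\cdot,x)$ is the Poisson integral of its boundary values. Hence \eqref{intg} holds for its integral over every horizontal line.

Let $t_m$ be a maximum point in the outer gap $G_m$. The open disc of radius $2\pi$ about $t_m$ does not contain $x$, so $g(\cdot,x)$ is subharmonic there. No point lies in more than three of these discs. The area mean inequality gives
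$$
\sum g(t_m,x)\le\frac3{4\pi^3}\int_{-2\pi}^{2\pi}\int_\bbR g(t+iy,x)\,dt\,dy\le\frac{12}\pi\log\frac8a .\qedhere
$$
\end{proof}

\begin{theorem}\label{t3}
Let $\xi_1,\dots,\xi_n$ be distinct points of $I$, and put $V=\sum_kg(\cdot,\xi_k)$. There is a real rational function $R$ of degree $n$, with simple poles at these points, such that $|R|\le1$ on $K$ and
$$
R=\cos\phi ,
$$
where $\phi$ maps the upper half-plane conformally onto a half-strip of width $n\pi$ with vertical slits. It satisfies
\begin{equation}\label{Rlow}
|R(x)|\ge\frac12\Bigl(\frac a8\Bigr)^4e^{V(x)},\qquad x\in I .
\end{equation}
\end{theorem}

\begin{proof}
The substitution $\zeta=1/z$ takes the arc $\Gamma=\{x\in\bbR:|x|\ge b\}\cup\{\infty\}$ to a segment on which $\prod(1-\xi_k\zeta)>0$. It takes $K\cup\{\infty\}$ to a compact subset of this segment. Let $Q$ be the monic polynomial of degree $n$ of least deviation from zero on that subset with the weight $1/\prod(1-\xi_k\zeta)$. Put
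$$
R(z)=c\,\frac{z^nQ(1/z)}{\prod(z-\xi_k)},
$$
with $c>0$ chosen so that $\sup_K|R|=1$.

By Chebyshev's theorem, $R$ takes the values $\pm1$ alternately at $n+1$ points of $K\cup\{\infty\}$, ordered along $\Gamma$. Every value in $(-1,1)$ is taken on each of the $n$ arcs between these points. As $\deg R\le n$, it is taken exactly once on each arc, and nowhere else on the sphere. Consequently $\deg R=n$, and $R^{-1}((-1,1))$ consists of $n$ open arcs $B_1,\dots,B_n\subset\Gamma$. They are separated by the alternation points, and each is mapped bijectively onto $(-1,1)$. An outer gap contains no alternation point, so \emph{it meets at most one $B_j$}.

Since $R$ omits $[-1,1]$ in the upper half-plane, there is a branch $\phi=\arccos R$ with $\Im\phi>0$. Along the real line, $\Re\phi$ increases by $\pi$ on each $B_j$, drops by $\pi$ at each pole, and is constant elsewhere. The argument principle shows that $\phi$ is a conformal map of the stated kind.

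Put $Y(z)=Y(\bar z)=\Im\phi(z)$. This is the Green function of the complement of $[-1,1]$, with pole at infinity, composed with $R$. Hence $Y=0$ on $K$ and
$$
\Delta Y=2\pi\Bigl(\rho-\sum\delta_{\xi_k}\Bigr),
$$
where $d\rho=\frac1\pi|d\phi|$ on $\bigcup B_j$. Each $B_j$ has mass one, so $\rho(G_m)\le1$ for each outer gap. The function $V-Y$ is bounded, continuous, superharmonic in $\Omega$ and zero on $K$. It is therefore the Green potential of $\rho|_\Omega$. By Lemma \ref{lPW},
$$
V(x)-Y(x)=\sum_{m\ne0,-1}\int_{G_m}g(t,x)\,d\rho(t)\le4\log\frac8a,\qquad x\in I .
$$
It remains to note that $|R|=\cosh Y\ge\frac12e^Y$ on $I$.
\end{proof}

Now we choose the poles.

\begin{lemma}\label{lpoles}
Define $\xi_k\in I$ by $\Theta(\xi_k)=\pi(k-\frac12)/n$, $1\le k\le n$. Then
\begin{equation}\label{Vlow}
V_0:=\min_IV\ge n\gamma-2\log\frac2{1-e^{-n\gamma}} .
\end{equation}
\end{lemma}

\begin{proof}
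We may assume that $V_0\le n\gamma$. The function $T=\cos n\Theta$ is real on $(-b,b)$, because $\Re\Theta=0$ on $G_{-1}$ and $\Re\Theta=\pi$ on $G_0$. By reflection it is analytic in the strip $|\Re z|\le\pi$. Its only zeros there are the simple zeros $\xi_k$. Thus $V+\log|2T|$ is harmonic in the strip, and it is bounded since $\Im\Theta(\infty)=\gamma$.

By the maximum principle, $V\ge V_0H/\gamma$ everywhere. On the sides of the strip $H\le\gamma/2$, so there
$$
|2T|\ge2\sinh n(\gamma-H)\ge e^{n(\gamma-H)}(1-e^{-n\gamma}),
$$
and therefore
$$
V+\log|2T|\ge n\gamma-\tfrac12(n\gamma-V_0)+\log(1-e^{-n\gamma}).
$$
This inequality extends to the whole strip. At a minimum point of $V$ on $I$ its left side is at most $V_0+\log2$, and we obtain \eqref{Vlow}.
\end{proof}

\section{Asymptotics}

For a window $\psi$ of width $w$ put
$$
F(z)=\int\psi(t)e^{-izt}\,dt,\qquad\text{so that}\quad|F(z)|\le Ce^{w|\Im z|/2}.
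$$
The function
$$
e^{-ixt}E(x,t)=1-s(x)\sum_j\psi(t-j)e^{-ix(t-j)}
$$
has period one in $t$, and its Fourier series is
\begin{equation}\label{four}
1-s(x)F(x)-s(x)\sum_{m\ne0}F(x+2\pi m)e^{2\pi imt}.
\end{equation}
The lower bound rests on the following comparison.

\begin{lemma}\label{lcomp}
Let $u\not\equiv-\infty$ be subharmonic in $\bbC$, with $u(z)\le\frac w2|\Im z|+C$. Suppose that
$$
u(x+2\pi m)\le u(x)-\beta\qquad\text{for all }x\in I,\ m\ne0 .
$$
Then $\beta\le\gamma w$. Equality is possible only if $u-w(U+H)$ is constant in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lU}, the function
\begin{equation}\label{v}
v=u-w(U+H)
\end{equation}
is upper semicontinuous and bounded above in $\bbC$, and subharmonic in $\Omega$. Hence $v\le\sup_Kv$. Since $U$ is periodic, \eqref{H} gives $v(x+2\pi m)\le v(x)+\gamma w-\beta$ for $x\in I$, $m\ne0$. Thus
\begin{equation}\label{chain}
\max_Iv\le\sup_Kv\le\max_Iv+\gamma w-\beta .
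\end{equation}
The maximum over $I$ is finite, because $I$ is not polar. So $\beta\le\gamma w$. In the case of equality $v$ attains its supremum in $\Omega$ and is constant.
\end{proof}

\begin{theorem}\label{t4}
The estimates \eqref{main} hold for all $\sigma>1$ and $w\in\bbN$.
\end{theorem}

\begin{proof}
Suppose that $\sup|E|\le\varepsilon$, where $0<\varepsilon<1$. By \eqref{four} and Bessel's inequality,
$$
|1-s(x)F(x)|^2+|s(x)F(x+2\pi m)|^2\le\varepsilon^2,\qquad x\in I,\ m\ne0 .
$$
In particular $F(x)\ne0$. The minimum of $|1-\zeta|^2+\kappa^2|\zeta|^2$ over $\zeta\in\bbC$ is $\kappa^2/(1+\kappa^2)$, so
\begin{equation}\label{ratio}
|F(x+2\pi m)|\le\frac\varepsilon{\sqrt{1-\varepsilon^2}}\,|F(x)| .
\end{equation}
Lemma \ref{lcomp} with $u=\log|F|$ gives $\varepsilon/\sqrt{1-\varepsilon^2}\ge e^{-\gamma w}$. This is the lower bound.

For the upper bound put $n=w-2$. Taking $s=0$ we see that $L_w\le1$. So we may assume that $e^{-n\gamma}<1/600$, and then $n\ge1$. Take the poles from Lemma \ref{lpoles} and the function $R$ from Theorem \ref{t3}, and define
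\begin{equation}\label{window}
F(z)=\frac{R(z)}{z^2}\,\sin^2\frac z2\ \prod_{k=1}^n\sin\frac{z-\xi_k}2 .
\end{equation}
This is an entire function of exponential type $w/2$. It has no zeros on $I$ and is $O(x^{-2})$ on $\bbR$. By the Paley--Wiener theorem it is the Fourier transform of a continuous window of width $w$. Put $s=1/F$ on $I$.

The modulus of the product of sines in \eqref{window} is $2\pi$-periodic, and $|R|\le1$ on $K$. The series \eqref{four} converges absolutely and gives
\begin{equation}\label{err}
|E(x,t)|\le\sum_{m\ne0}\Bigl|\frac{F(x+2\pi m)}{F(x)}\Bigr|\le\frac1{|R(x)|}\sum_{m\ne0}\frac{x^2}{(x+2\pi m)^2}.
\end{equation}
The sum $\sum_{m\ne0}(x+2\pi m)^{-2}$ is even and convex on $[-\pi,\pi]$. So it does not exceed its value at $\pi$, which is $\frac14-\frac1{\pi^2}<\frac16$. Using \eqref{Rlow} and \eqref{Vlow} we get
$$
|E(x,t)|\le\frac{a^2}6\cdot2\Bigl(\frac8a\Bigr)^4\cdot\frac{4e^{-n\gamma}}{(1-e^{-n\gamma})^2}\le\frac{554\,\sigma^2e^{-n\gamma}}{(1-e^{-n\gamma})^2}\le600\,\sigma^2e^{-n\gamma}.\qedhere
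$$
\end{proof}

The same argument shows that the optimal scaling factor is essentially $e^{-wU}$.

\begin{corollary}
If $s$ is measurable and $\sup|E|\le\Lambda e^{-\gamma w}\le1/2$, then for some real $c$
$$
\int_I\bigl|\log|s(x)|+wU(x)-c\bigr|\,dx\le C(\sigma)\log4\Lambda .
$$
\end{corollary}

\begin{proof}
Take $u=\log|F|$ in \eqref{v}. The function $q=\sup_Kv-v$ is nonnegative and superharmonic in $\Omega$. By \eqref{ratio} and \eqref{chain}, $q(x_0)\le\log2\Lambda$ for some $x_0\in I$.

The inequality $\int_Ig(x,y)\,dx\le C(\sigma)g(x_0,y)$ holds for $y\in I$, and hence for all $y\in\Omega$ by the maximum principle. We apply it to the potential part of $q$, and Harnack's inequality to the harmonic part. This gives $\int_Iq\,dx\le C(\sigma)q(x_0)$. Finally, on $I$ the function $\log|F|-wU+q$ is constant and $\bigl|\log|sF|\bigr|\le\log2$.
\end{proof}

Theorem \ref{t4} extends to dimension $d$, with frequencies in $I^d$ and arbitrary windows on the cube $[-w/2,w/2)^d$. There the least error lies between $L_w$ and $(1+L_w)^d-1$. For the lower bound set all coordinates of $x$ and $t$ except the first equal to zero. For the upper bound take tensor products.

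\section{The constant}

\begin{theorem}\label{t5}
We have $\gamma(2)=\pi^2/4$. For every $\sigma>1$,
\begin{equation}\label{strict}
\gamma(\sigma)>\max\Bigl\{\pi\sqrt{1-1/\sigma},\ \log(2\sigma-1)\Bigr\}.
\end{equation}
Moreover,
\begin{equation}\label{small}
\lim_{\sigma\to1}\gamma(\sigma)\log\frac1{\sigma-1}=\frac{\pi^2}2 .
\end{equation}
\end{theorem}

\begin{proof}
For $\sigma=2$ the Legendre functions in \eqref{gamma} cancel, and $1/\gamma=4/\pi^2$.

To prove \eqref{strict} we apply Lemma \ref{lcomp}, with $w=1$, to
$$
u_1(z)=\tfrac12\Re\sqrt{b^2-z^2}\ge0\qquad\text{and}\qquad u_2(z)=\log\Bigl|\frac{\sin(z/2)}z\Bigr| .
$$
The first function vanishes on $K$ and is at least $\frac12\sqrt{b^2-a^2}=\pi\sqrt{1-1/\sigma}$ on $I$. The second satisfies the hypothesis with $\beta=\log(b/a)=\log(2\sigma-1)$. Equality is excluded in both cases: $u_1$ is not harmonic across the outer gaps, and $u_2\to-\infty$ as $z\to2\pi$.

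As $a\to\pi$, formula \eqref{MD} gives, uniformly in $|\lambda|\le1/2$,
$$
p(\lambda,\pi-a)\to1,\qquad p(\lambda,a)=\frac{2\cos\pi\lambda}\pi\log\frac1{\pi-a}+O(1).
$$
Substituting this in \eqref{gamma} we get \eqref{small}.
\end{proof}

In particular, $\gamma$ is bounded on $(1,2]$. By \eqref{main}, for $1<\sigma\le2$ and $0<\varepsilon\le1/2$ the least width giving accuracy $\varepsilon$ is
$$
w=\frac{\log(1/\varepsilon)+O(1)}{\gamma(\sigma)},
$$
with an absolute constant in $O(1)$.

\section{Case of the mean error}

Every mean in Problem \ref{p2} lies between the $L^1$ mean and the supremum. So this problem is solved by Theorem \ref{t4} together with

\begin{theorem}
There is $c(\sigma)>0$ such that, for every window of width $w\in\bbN$ and every measurable $s$,
$$
\frac1{2a}\int_I\int_0^1|E(x,t)|\,dt\,dx\ge c(\sigma)e^{-\gamma w}.
$$
\end{theorem}

We use the Logvinenko--Sereda theorem in Kovrijkine's form \cite{Kov}. Let $F$ be bounded on $\bbR$, with spectrum in an interval of length $w$. Let $S\subset\bbR$ meet every interval of length $\ell$ in measure at least $\theta\ell$. Then
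\begin{equation}\label{LS}
\sup_\bbR|F|\le(C_0/\theta)^{C_0(\ell w+1)}\sup_S|F|,
\end{equation}
where $C_0$ is an absolute constant.

\begin{proof}
Below, the constants $C$ depend only on $\sigma$. For $Z\subset I$ write $Z^*=\bigcup_{m\ne0}(Z+2\pi m)$, and let $\omega$ denote harmonic measure in $\Omega$. First we show that
\begin{equation}\label{hm}
\omega(x,Z^*)\le C|Z|^{1/2},\qquad x\in I .
\end{equation}
Let $h(z)$ be the harmonic measure of $e^{iZ}$ at the point $e^{iz}$, in the complement of the arc $e^{iI}$ on the sphere. For $\Re z=\pm\pi$ this point stays in a compact part of the complement. There the harmonic measure has density at most $C(a^2-x^2)^{-1/2}$, so $h\le C|Z|^{1/2}$ on these two lines.

Put $\kappa=\max_I\omega(\cdot,Z^*)$. Comparing boundary values on $I\cup K$ we get $\omega(\cdot,Z^*)\le h+\kappa H/\gamma$. By \eqref{H} and the maximum principle in the strip $|\Re z|<\pi$, we have $\kappa\le C|Z|^{1/2}+\kappa/2$. This proves \eqref{hm}.

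Now let $\eta(x)=\int_0^1|E(x,t)|\,dt$. Suppose that the mean of $\eta$ over $I$ is at most $\varepsilon$, where $0<\varepsilon\le\frac14e^{-\gamma w}$. It suffices to prove that $\varepsilon\ge ce^{-\gamma w}$. The set $X=\{\eta<1/2\}$ satisfies $|I\setminus X|\le4a\varepsilon\le a$. For $x\in X$, \eqref{four} gives $|s(x)F(x)|>1/2$ and
$$
|F(x+2\pi m)|\le2\eta(x)|F(x)|,\qquad m\ne0 .
$$
Define $v$ by \eqref{v} with $u=\log|F|$, and let $v_0=v(x_0)$ be its maximum on $I$. Then
\begin{equation}\label{good}
v(x+2\pi m)\le v_0+\gamma w+\log2\eta(x),\qquad x\in X,\ m\ne0 .
\end{equation}
In particular $\log|F|\le v_0+Cw$ on $X^*$. This set meets every interval of length $4\pi$ in measure at least $a$. By \eqref{LS}, $v\le v_0+Cw$ on all of $K$. Together with \eqref{good} this gives, for all $x\in I$ and $m\ne0$,
$$
v(x+2\pi m)\le v_0+\gamma w+\log2\varepsilon+\log^+\frac{\eta(x)}\varepsilon+Cw\,\chi_{I\setminus X}(x).
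$$
Consider the probability measure $\nu(Z)=\omega(x_0,Z^*)$ on $I$. Since $v_0\le\int_Kv\,d\omega(x_0,\cdot)$, we obtain
$$
0\le\gamma w+\log2\varepsilon+\int_1^\infty\nu\{\eta>\tau\varepsilon\}\frac{d\tau}\tau+Cw\,\nu(I\setminus X).
$$
By \eqref{hm} and Markov's inequality, $\nu\{\eta>\tau\varepsilon\}\le C\tau^{-1/2}$. Likewise $w\,\nu(I\setminus X)\le Cw\sqrt\varepsilon\le Cwe^{-\gamma w/2}\le C$. Hence $\log\varepsilon\ge-\gamma w-C$.
\end{proof}

\section{Appendix}

Filling in the outer gaps gives a model that is solvable in elliptic functions and loses very little for $\sigma=2$. The set $K$ is replaced by $\Gamma$, the slits in the rectangle disappear, and its height becomes
$$
\gamma_1=\frac{\pi\,\mathbf K(\sqrt{1-k^2})}{2\,\mathbf K(k)},\qquad k=\frac ab=\frac1{2\sigma-1},
$$
where $\mathbf K$ is the complete elliptic integral of the first kind.

Let $R$ be Zolotarev's rational function of degree $n$ for the pair $\Gamma$, $I$, normalized by $\max_\Gamma|R|=1$. It has $n$ simple poles in $I$, and $\min_I|R|\ge\frac14e^{n\gamma_1}$. This is the bound of \cite[Sect.~3]{BT} for two symmetric intervals, transferred by a M\"obius map. We insert this $R$ and its poles in \eqref{window}. Then \eqref{err} shows that the resulting explicit window has error at most
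$$
\Bigl(\frac{a^2}{\sin^2(a/2)}-4\Bigr)e^{-\gamma_1(w-2)},\qquad w\ge3 .
$$
For $\sigma=2$ the first factor is $\pi^2/2-4<1$, and $\gamma_1=2.455\ldots$, against the optimal $2.467\ldots$ and the Kaiser--Bessel $2.221\ldots$.

\end{document}
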